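\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\up}[1]{{\uparrow_{#1}}}
\newcommand{\dn}[1]{{\downarrow_{#1}}}

\title[Comparison of growth rates]{Comparison of growth rates: random Fibonacci sequences and random walks on Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the random walks on two Coxeter groups with the same generators, when the labels of the second group are at least those of the first. In general there is no homomorphism matching the generators. We prove that, at every time, the second walk is stochastically farther from the origin, and that its law is majorized by the law of the first. When the second group is irreducible and non-amenable, raising a single label or a single jump rate strictly increases the speed, the entropy, the spectral gap and the Lyapunov exponent of the reflection representation. In fixed rank, the values of each of these quantities form a well-ordered set. The question comes from the random Fibonacci sequences $F_{n+2}=\lambda F_{n+1}\pm F_n$. For these we prove the conjecture of Janvresse, Rittaud and de la Rue that the growth rate increases along the values $\lambda=2\cos(\pi/k)$ and $\lambda\ge2$. Finally, we answer their question about the decay of Embree and Trefethen's recurrence.
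\end{abstract}

\maketitle

\section{Introduction}

Fix $\lambda>0$ and $0<p\le1$. A generalized random Fibonacci sequence starts from two positive numbers and obeys
$$
F_{n+2}=\lambda F_{n+1}\pm F_n\quad\mbox{(linear case)}\qquad\mbox{or}\qquad
\widetilde F_{n+2}=|\lambda\widetilde F_{n+1}\pm\widetilde F_n|\quad\mbox{(non-linear case)},
$$
where the signs are independent and $+$ has probability $p$. Viswanath~\cite{V} computed the almost-sure growth rate for $\lambda=1$ and $p=1/2$. Embree and Trefethen~\cite{ET} observed numerically that it depends on $\lambda<2$ in an irregular way. Janvresse, Rittaud and de la Rue~\cite{JRR} found integral formulas for
$$\gamma_{p,\lambda}:=\lim \frac1n\log|F_n|\qquad\mbox{and}\qquad\widetilde\gamma_{p,\lambda}:=\lim\frac1n\log\widetilde F_n$$
when $\lambda\ge2$, and when $\lambda=\lambda_k:=2\cos(\pi/k)$ with $k\ge3$ (and $p>1/k$ in the non-linear case). They conjectured that along these values both exponents increase with $\lambda$ \cite[Section~8.2]{JRR}.

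This conjecture has a geometric meaning. For $\lambda=\lambda_k$, the two matrices of the linear recurrence belong to the reflection group of a hyperbolic triangle with angles $\pi/2$, $\pi/k$ and $0$, and $2\gamma_{p,\lambda}$ is the speed of their random product in the hyperbolic plane. So the question is whether a random product escapes faster when a relation of the group is made longer. It can be asked for every Coxeter group, and for each of the usual ways of measuring the spread of a random walk. If $k$ is replaced by a multiple of $k$, the first group is a quotient of the second, and comparisons of this kind go back to Kesten~\cite{K}. If $k$ is replaced by $k+1$, the generators define no homomorphism in either direction. In this article we answer the general question for the nearest-neighbour walk on any Coxeter group, and we prove the conjecture.

Let $S$ be a finite set and $m=(m_{st})$ a Coxeter matrix on $S$. We denote by $W=\langle S\mid (st)^{m_{st}}=e\rangle$ its Coxeter group and by $\ell$ the word length. Given positive rates $r=(r_s)_{s\in S}$, let $(X_t)_{t\ge0}$ be the walk which starts at $e$ and jumps from $w$ to $ws$ at rate $r_s$. A \emph{Cartan matrix} for $m$ is a real matrix $A$ with $A_{ss}=2$ and, for $s\ne t$,
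\begin{itemize}
\item $A_{st}=0$ if $m_{st}=2$, and $A_{st}<0$ otherwise;
\item $A_{st}A_{ts}=4\cos^2(\pi/m_{st})$ if $m_{st}<\infty$, and $A_{st}A_{ts}\ge4$ otherwise.
\end{itemize}
It defines a representation $\sigma$ of $W$ on $\RR^S$, with basis $(\alpha_s)$, by $\sigma(s)\alpha_t:=\alpha_t-A_{st}\alpha_s$. The choice $A_{st}=-2\cos(\pi/m_{st})$ gives the Tits representation. With $H$ denoting Shannon entropy, the \emph{speed}, \emph{entropy}, \emph{spectral gap} and \emph{Lyapunov exponent} are the limits as $t\to\infty$
$$
v:=\lim\frac{\EE\,\ell(X_t)}t,\quad h:=\lim\frac{H(X_t)}t,\quad
\kappa:=-\lim\frac{\log\PP(X_t=e)}t,\quad \gamma:=\lim\frac{\EE\log\|\sigma(X_t)\|}t .
$$
For $r_s=1/|S|$, the numbers $v$, $h$, $1-\kappa$ and $\gamma$ are the speed, entropy, spectral radius and Lyapunov exponent of the simple random walk. For the reflection group of a hyperbolic simplex and the Tits representation, $\gamma$ is the speed of the walk in hyperbolic space.

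Primes refer to a second set of data $(m',r',A')$ on the same set $S$. Inequalities between matrices or vectors are meant entrywise.

\begin{theo}\label{th:weak}
Assume that $m\le m'$ and $r\le r'$. For every $t\ge0$, the following hold.
\begin{itemize}
\item {\bf Distance:} $\ell(X_t)$ is stochastically dominated by $\ell'(X'_t)$.
\item {\bf Concentration:} The law of $X_t$ majorizes the law of $X'_t$, that is, for all $j\ge1$,
$$\max_{|E|\le j}\PP(X'_t\in E)\le\max_{|E|\le j}\PP(X_t\in E).$$
In particular, $\PP(X'_t=e)\le\PP(X_t=e)$ and $H(X_t)\le H(X'_t)$.
\end{itemize}
Hence $v\le v'$, $h\le h'$ and $\kappa\le\kappa'$. If moreover $|A_{st}|\le|A'_{st}|$ for all $s,t$, then $\gamma\le\gamma'$.
\end{theo}

The condition on Cartan matrices always holds for the Tits representations. Our main result is that all these inequalities are strict.

\begin{theo}\label{th:strict}
Assume that $m\le m'$, $r\le r'$ and $(m,r)\ne(m',r')$, and that $W'$ is irreducible and neither finite nor affine. Then
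$$v<v',\qquad h<h',\qquad \kappa<\kappa'.$$
If moreover $|A_{st}|\le|A'_{st}|$ for all $s,t$, then $\gamma<\gamma'$.
\end{theo}

The assumptions on $W'$ are needed: the four quantities vanish for finite and affine groups, and do not feel a finite direct factor. The form of the steps also matters. Take $S=\{a,b,c\}$, with labels $\infty$ between $c$ and the other two generators. The step $(ab)^3c$ has infinite order when $m_{ab}=2$, and order two when $m_{ab}=3$.

For example, the spectral radius of the simple random walk on a hyperbolic triangle group, which is estimated in~\cite{HN}, is strictly decreasing in each of the three labels. We also get an analogue for random walks of the well-ordering of growth rates found by Fujiwara and Sela~\cite{FS} in hyperbolic groups.

\begin{corollary}\label{cor:order}
Consider any one of the quantities $v$, $h$, $\kappa$, $\gamma$, with the Tits representation.
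\begin{itemize}
\item For fixed $S$ and $r$, its values form a well-ordered set, and each positive value is taken by only finitely many irreducible Coxeter matrices.
\item For unit rates, it has a positive minimum over all non-amenable Coxeter groups of all ranks.
\end{itemize}
\end{corollary}

The closest earlier work is that of Lyons and White~\cite{LW}, who vary the rates on a \emph{fixed} Coxeter group. The case $m=m'$ of the two items of Theorem~\ref{th:weak} is essentially theirs, and is related to the censoring inequality of Peres and Winkler~\cite{PW}. They prove that the speed is strictly increasing in the rates when the group is irreducible and non-elementary hyperbolic. Theorem~\ref{th:strict} removes hyperbolicity, covers the other three quantities, and allows the group to change. For \emph{different} Coxeter groups, deterministic comparisons are known: McMullen~\cite{M} treats the spectral radii of Coxeter elements, and Terragni~\cite{T} the growth of spheres. The map $\pi$ on which our coupling rests is the tautological homomorphism of Hecke monoids (see~\cite{BGL}, and \cite{R} for related maps between weak orders). The idea of obtaining a strict inequality from a local enhancement comes from Aizenman and Grimmett~\cite{AG}.

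The steps of a random Fibonacci sequence are not single reflections, so the theorems above do not apply to it. However, the same scheme does: couple the two reduced words, then compare the matrices entry by entry.

\begin{theo}\label{th:fibo}
Let $0<p\le1$. The function $\lambda\mapsto\gamma_{p,\lambda}$ is strictly increasing on $\{\lambda_k:k\ge3\}\cup[2,\infty[$. The function $\lambda\mapsto\widetilde\gamma_{p,\lambda}$ is strictly increasing on $\{\lambda_k:k\ge3,\ k>1/p\}\cup[2,\infty[$.
\end{theo}

We make no claim about the other values of $\lambda<2$. Our last result settles a point left open in \cite[Section~9.1]{JRR}.

\begin{theo}\label{th:ET}
For every $k\ge4$, we have $\gamma_{1/2,\lambda_k}<\log\lambda_k$. Equivalently, with fair signs and $\beta=\lambda_k^{-2}$, the sequence $x_{n+1}=x_n\pm\beta x_{n-1}$ almost surely decays exponentially fast.
\end{theo}

\subsection*{Road map}
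In Section~\ref{sec:coupling} we couple the two walks in the Bruhat order and prove the two items of Theorem~\ref{th:weak}. Lyapunov exponents are compared in Section~\ref{sec:rep}. Section~\ref{sec:speedup} is the heart of the paper: we show that the second walk dominates an accelerated copy of the first, which gives Theorem~\ref{th:strict} and Corollary~\ref{cor:order}. Theorems~\ref{th:fibo} and~\ref{th:ET} are proved in Sections~\ref{sec:fibo} and~\ref{sec:ET}.

\section{Coupling in the Bruhat order}\label{sec:coupling}

\subsection{Instructions}
We refer to \cite[Chapters~2 and~3]{BB} for the standard facts on Coxeter groups. The Bruhat order is denoted by $\le$. Recall that $u\le w$ if and only if a given reduced word of $w$ has a subword which is a reduced word of $u$.

For $s\in S$, let $w\up s$ be the larger and $w\dn s$ the smaller of the two elements $w$ and $ws$. We call the symbols $\up s$ and $\dn s$ \emph{instructions}. A word $\omega$ in the instructions acts on the right, both on $W$ and on $W'$. By the lifting property \cite[Proposition~2.2.7]{BB}, every instruction is order-preserving. Since $w\le w\up s$, deleting letters from a word of upward instructions can only lower the result.

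For $a\ne b$, let $W_{ab}:=\langle a,b\rangle$. Every coset of $W_{ab}$ can be written $x_0W_{ab}$, with $\ell(x_0g)=\ell(x_0)+\ell(g)$ for $g\in W_{ab}$. We call $x_0$ the \emph{bottom} of the coset and $\ell(g)$ the \emph{height} of $x_0g$. Within a coset, an element of smaller height is smaller in the Bruhat order. If $m_{ab}<\infty$, the coset has a \emph{top}, of height $m_{ab}$, and any alternating word of at least $m_{ab}$ instructions $\up a,\up b$ sends the whole coset to its top.

Define the symmetric operators
$$
T_sf(w):=\frac{f(w)+f(ws)}2=\frac{f(w\up s)+f(w\dn s)}2,\qquad P:=\sum_s\frac{2r_s}\Lambda T_s,\qquad\mbox{where }\Lambda:=2\sum_sr_s .
$$
The generator of the walk is $G:=\sum_s2r_s(T_s-I)=\Lambda(P-I)$. Thus $X_t$ is obtained by applying to $e$ a random word of instructions, in which each of $\up s$ and $\dn s$ arrives at rate $r_s$.

Let $\I$ be the cone of non-decreasing functions $f:W\to\RR$ with $|f|=O(1+\ell)$. Let $\D$ be the set of probability measures $\mu$ on $W$ with a finite first moment such that $w\mapsto\mu(w)$ is non-increasing. As instructions are order-preserving, each $T_s$ preserves $\I$ and $\D$. In particular the law of $X_t$ belongs to $\D$, and it is maximal at $e$.

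\subsection{A projection from $W'$ to $W$}
From now on we assume $m\le m'$ and $r\le r'$.

\begin{lemma}\label{lem:pi}
There is an order-preserving map $\pi:W'\to W$, with $\pi(e)=e$ and $\ell\circ\pi\le\ell'$, such that for all $y\in W'$ and $s\in S$:
\begin{enumerate}
\item $\pi(y\up s)=\pi(y)\up s$;
\item $\pi(y\dn s)\ge\pi(y)\dn s$;
\item every $x\le\pi(y)$ equals $\pi(y_1)$ for some $y_1\le y$ which has a reduced word in common with $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s_1\dots s_n$ is a reduced word of $y$, set $\pi(y):=e\up{s_1}\dots\up{s_n}$, computed in $W$. Two reduced words of $y$ are related by braid moves of $W'$. The two sides of such a move are alternating words of length $m'_{ab}\ge m_{ab}$, and both send each element of $W$ to the top of its $W_{ab}$-coset. So $\pi$ is well defined. It does not increase length, and it is order-preserving by the subword property.

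Property (1) is clear if $ys>y$. Otherwise $y$ has a reduced word ending with $s$, and we use that $\up s$ is idempotent. For (2), we have $\pi(y)\le\pi(y\up s)=\pi(y\dn s)\up s$. Applying $\dn s$ gives
$$\pi(y)\dn s\le\pi(y\dn s)\dn s\le\pi(y\dn s).$$

For (3), start from a reduced word of $y$ and keep the letters whose instruction increases the length in $W$. We get a reduced word of $\pi(y)$, from which we extract a reduced word $t_1\dots t_j$ of $x$. Let $y_1:=e\up{t_1}\dots\up{t_j}$, computed in $W'$. Then $y_1\le y$, and $\pi(y_1)=x$ by (1). Since $\ell'(y_1)\ge\ell(x)=j$, the word $t_1\dots t_j$ is a reduced word of $y_1$.
\end{proof}

By (1) and (2), for every word $\omega$ of instructions,
\begin{equation}\label{eq:coupling}
x\le\pi(y)\quad\Longrightarrow\quad x\omega\le\pi(y\omega).
\end{equation}

\subsection{Comparison of the laws}
For an operator $B$, we write $B\succeq0$ if $\langle\mu,Bf\rangle\ge0$ for all $\mu\in\D$ and $f\in\I$. This property is preserved when $B$ is multiplied on either side by some $T_s$. We have $T_s-I\succeq0$, because
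\begin{equation}\label{eq:dirichlet}
\langle\mu,(T_s-I)f\rangle=\frac12\sum_{x:\,x<xs}\bigl(\mu(x)-\mu(xs)\bigr)\bigl(f(xs)-f(x)\bigr).
\end{equation}

\begin{prop}\label{prop:weak}
For all $f\in\I$ and $t\ge0$, we have $\EE f(X_t)\le\EE f(\pi(X'_t))$.
\end{prop}

\begin{proof}
If $r=r'$, drive both walks by the same instructions and use~\eqref{eq:coupling}. If $m=m'$, then $\pi$ is the identity, and
\begin{equation}\label{eq:duhamel}
e^{tG'}-e^{tG}=\sum_s2(r'_s-r_s)\int_0^te^{uG'}(T_s-I)\,e^{(t-u)G}\,du\succeq0 .
\end{equation}
In general we pass through the walk with data $(m',r)$, noting that $f\circ\pi$ is non-decreasing on $W'$.
\end{proof}

\begin{lemma}\label{lem:major}
Let $\mu$ be a probability measure on $W$ with a finite first moment, such that $\langle\mu,f\rangle\le\EE f(\pi(X'_t))$ for all $f\in\I$. Then $\mu$ majorizes the law of $X'_t$.
\end{lemma}

\begin{proof}
List the support of the law $\mu'$ of $X'_t$ by decreasing mass, breaking ties by increasing length, and let $E'$ consist of the first $j$ elements. Since $\mu'$ is non-increasing, $E'$ is a lower set for the Bruhat order. By Lemma~\ref{lem:pi}(3), so is $E:=\pi(E')$. The indicator function of $W\setminus E$ is therefore in $\I$, and
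$$\mu(E)\ge\PP(\pi(X'_t)\in E)\ge\mu'(E').$$
Finally, $|E|\le j$.
\end{proof}

The first item of Theorem~\ref{th:weak} follows from Proposition~\ref{prop:weak}, applied to non-decreasing functions of $\ell$, and from $\ell\circ\pi\le\ell'$. The second follows from Lemma~\ref{lem:major}: both laws are maximal at $e$, and entropy is Schur-concave.

\section{Reflection representations}\label{sec:rep}

We use the following fact, valid for every Cartan matrix \cite[Sections~4.1 and~4.2]{BB}: the coordinates of $\sigma(w)\alpha_s$ are all nonnegative if $ws>w$, and all nonpositive if $ws<w$. We give $\RR^S$ the $\ell^1$ norm.

The norm of $\sigma(w)$ need not be monotone in $w$, so we replace it by a quantity which is. For $z\in\RR^S$, set
$$\varphi_s(z):=1-\sum_tA_{st}z_t\qquad\mbox{and}\qquad\theta_s(z):=z+\varphi_s(z)\alpha_s.$$
The map $\theta_s$ is an affine involution with linear part $\sigma(s)$. If $s\ne t$ and $m_{st}<\infty$, then $A_{st}A_{ts}<4$, so $\varphi_s$ and $\varphi_t$ have a common zero. This point is fixed by $\theta_s$ and $\theta_t$, hence $(\theta_s\theta_t)^{m_{st}}$ is the identity. We thus have an affine action $w\mapsto\theta_w$ of $W$. Put $c(w):=\theta_w(0)$. For any word $s_1\dots s_n$,
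\begin{equation}\label{eq:c}
c(s_1\dots s_n)=\sum_{j=1}^n\sigma(s_1\dots s_{j-1})\,\alpha_{s_j}.
\end{equation}
If the word is reduced, every term of this sum is nonnegative.

\begin{lemma}\label{lem:c}
If $u\le w$, then $c(u)\le c(w)$. If $|A_{st}|\le|A'_{st}|$ for all $s,t$, then $c(\pi(y))\le c'(y)$ for all $y\in W'$.
\end{lemma}

\begin{proof}
For the first assertion, it is enough to consider $w=xsy$ with $\ell(w)=\ell(x)+1+\ell(y)$, and $u=xy$. Then
$$c(w)-c(u)=\varphi_s(c(y))\,\sigma(x)\alpha_s,$$
and $\sigma(x)\alpha_s\ge0$. Let $\sigma^\top$ be the representation associated with the transpose of $A$. Since $\varphi_t\circ\theta_s=\varphi_t-A_{ts}\varphi_s$, we have $\varphi_s\circ\theta_y=\sum_tb_t\varphi_t$, where the $b_t$ are the coordinates of $\sigma^\top(y^{-1})\alpha_s$. They are nonnegative because $y^{-1}s>y^{-1}$. Evaluating at $0$ gives $\varphi_s(c(y))\ge0$.

For the second assertion, Lemma~\ref{lem:pi}(3) provides $y_1\le y$ sharing a reduced word $s_1\dots s_n$ with $\pi(y)$. Replacing the maps $\theta_{s_j}$ by $\theta'_{s_j}$ one at a time, we get
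$$
c'(y_1)-c(\pi(y))=\sum_{j=1}^n(\varphi'_{s_j}-\varphi_{s_j})\bigl(c(s_{j+1}\dots s_n)\bigr)\ \sigma'(s_1\dots s_{j-1})\,\alpha_{s_j}.
$$
Each term is nonnegative, since $\varphi'_s-\varphi_s$ is a linear form with nonnegative coefficients. We conclude with $c'(y_1)\le c'(y)$.
\end{proof}

Set $\Phi(w):=\log(1+\|c(w)\|)$. By Lemma~\ref{lem:c}, $\Phi\in\I$, and $\Phi\circ\pi\le\Phi'$ under the condition on Cartan matrices. Let $(Y_j)_{j\ge0}$ be the Markov chain with kernel $P$ started at $e$, so that $X_t$ has the law of $Y_N$ for an independent Poisson variable $N$ of mean $\Lambda t$.

\begin{lemma}\label{lem:Phi}
We have $\EE\,\Phi(Y_j)/j\to\gamma/\Lambda$.
\end{lemma}

\begin{proof}
By the Furstenberg--Kesten theorem, $j^{-1}\log\|\sigma(Y_j)\|\to\gamma/\Lambda$ almost surely, and $\gamma\ge0$ because $\det\sigma=\pm1$. By~\eqref{eq:c}, $\|c(Y_j)\|\le\sum_{i<j}\|\sigma(Y_i)\|$. Conversely, for a reduced word $s_1\dots s_n$ of $w$,
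$$\sigma(w)\alpha_t-\alpha_t=-\sum_{j=1}^nA_{s_jt}\,\sigma(s_1\dots s_{j-1})\alpha_{s_j},$$
so that $\|\sigma(w)\|\le1+\max_{s,t}|A_{st}|\,\|c(w)\|$. Hence $\Phi(Y_j)/j\to\gamma/\Lambda$ almost surely, and this sequence is bounded.
\end{proof}

Applying Proposition~\ref{prop:weak} to $\Phi$ now gives $\gamma\le\gamma'$, which completes the proof of Theorem~\ref{th:weak}. We will also need the following standard fact.

\begin{lemma}\label{lem:positive}
If $W$ is irreducible and neither finite nor affine, then $v$, $h$, $\kappa$ and $\gamma$ are positive.
\end{lemma}

\begin{proof}
Such a group contains a non-abelian free group~\cite{dlH}. By Kesten's theorem, $\kappa$, which is the bottom of the spectrum of $-G$ on $\ell^2(W)$, is positive. We have $\PP(X_t=w)\le e^{-\kappa t}$ for all $w$. This gives $h>0$, and also $v>0$ since balls grow at most exponentially.

If $\|\sigma(w)-I\|<1$, every $\sigma(w)\alpha_s$ has a positive coordinate, so $w=e$. As $\det\sigma=\pm1$, it follows that the elements with $\|\sigma(w)\|\le R$ have images separated by a negative power of $R$. Their number is thus polynomial in $R$, and $\gamma>0$.
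\end{proof}

\section{Speeding up the walk}\label{sec:speedup}

\subsection{Proof of the strict inequalities}
For $0<\eta\le e^{-\Lambda}/\Lambda$, consider
$$M:=e^G+\eta G=e^{-\Lambda}\sum_{j\ge0}\frac{\Lambda^j}{j!}P^j+\eta\Lambda(P-I).$$
This is a convex combination of powers of $P$. It performs a random number of steps of the chain $(Y_j)$, with mean $(1+\eta)\Lambda$ instead of $\Lambda$. In particular $M$ preserves $\I$ and $\D$. The proof of the next proposition occupies Sections~\ref{sec:edges}--\ref{sec:labels}.

\begin{prop}\label{prop:speedup}
Assume that the Coxeter graph of $m'$ is connected, and that exactly one of the equalities $m=m'$ and $r=r'$ holds. Then there exists $\eta>0$ such that, for all $n\ge0$ and all $f\in\I$,
$$M^nf(e)\le\EE f(\pi(X'_n)).$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:strict}]
Passing through the data $(m',r,A')$ and using Theorem~\ref{th:weak}, we may assume that exactly one of $m$ and $r$ changes. Then $M^n(e,\cdot)$ is the law of $Y_{\tau_n}$, where $\tau_n$ is a sum of $n$ i.i.d.\ variables of mean $(1+\eta)\Lambda$, independent of $(Y_j)$.

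Taking $f=\ell$ in Proposition~\ref{prop:speedup} gives $v'\ge(1+\eta)v$. Taking $f=\Phi$ and using Lemma~\ref{lem:Phi} gives $\gamma'\ge(1+\eta)\gamma$.

By Lemma~\ref{lem:major}, the law of $Y_{\tau_n}$ majorizes that of $X'_n$. Conditioning on a nonnegative integer variable of mean $O(n)$ changes an entropy by $O(\log n)$. Therefore $H(Y_j)/j\to h/\Lambda$, and
$$H(X'_n)\ge H(Y_{\tau_n})\ge H(Y_{\tau_n}\mid\tau_n)=(1+\eta)hn+o(n).$$
Majorization also gives $\PP(X'_n=e)\le\|M\|^n$, where the norm is taken on $\ell^2(W)$. The $T_s$ are orthogonal projections, so $P$ is a positive operator, and its norm is $1-\kappa/\Lambda$. As $M$ is a power series in $P$ with nonnegative coefficients,
$$e^{-\kappa'}\le\|M\|=e^{-\kappa}-\eta\kappa\le e^{-(1+\eta)\kappa}.$$

Each of $v',h',\kappa',\gamma'$ is thus at least $1+\eta$ times the corresponding quantity for $W$. It is positive by Lemma~\ref{lem:positive}, and the theorem follows.
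\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The set $\{2,3,\dots,\infty\}$ is well-ordered. By Dickson's lemma, any infinite sequence of Coxeter matrices on $S$ contains two terms $m\le m'$, in this order. By Theorem~\ref{th:weak}, the values cannot form a strictly decreasing sequence. By Theorem~\ref{th:strict}, infinitely many irreducible matrices cannot share a positive value.

A non-amenable Coxeter group has an irreducible component which is neither finite nor affine. By \cite[Theorem~6.6]{M} (see also~\cite{T}), there are $38$ minimal irreducible systems of this kind, so the Coxeter matrix dominates one of them on some subset of $S$. Extend this minimal matrix to $S$ by labels $2$. This adds a finite direct factor and changes none of the four quantities. We conclude with Theorem~\ref{th:weak} and Lemma~\ref{lem:positive}.
\end{proof}

\subsection{Moving along the Coxeter graph}\label{sec:edges}
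A change in one label or one rate only concerns the edges of the Cayley graph which carry certain generators. The following lemma transmits its effect to the neighbouring generators. An \emph{$s$-edge} is a pair $(x,xs)$ with $x<xs$.

\begin{lemma}\label{lem:straddle}
Let $m_{as}\ge3$. For every $s$-edge $(x,xs)$, there is an $a$-edge $(u,w)$, with $u$ at distance at most $2$ from $x$, such that $us\le x<xs\le ws$.
\end{lemma}

\begin{proof}
Let $j$ be the height of $x$ in its coset $x_0W_{as}$. If $j+3\le m_{as}$, the elements $x,xs,xsa,xsas$ have increasing heights, and we take $(u,w)=(xs,xsa)$. If $j\ge2$, the elements $xas,xa,x,xs$ have increasing heights, and we take $(u,w)=(xa,x)$. The only remaining case is $m_{as}=3$ and $j=1$, that is $x=x_0a$. We then take $(u,w)=(x_0s,x_0sa)$, for which $us$ is the bottom and $ws$ the top of the coset.
\end{proof}

\subsection{Raising a rate}
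We prove Proposition~\ref{prop:speedup} when $m=m'$ and $r'_a>r_a$ for some $a$. Let $m_{as}\ge3$, and use the notation of Lemma~\ref{lem:straddle}. For any non-decreasing function $F$,
$$0\le F(xs)-F(x)\le F(ws)-F(us)\le2\bigl(T_sF(w)-T_sF(u)\bigr).$$
Apply this to $F=f\in\I$ and to $F=-\mu$, where $\mu\in\D$. Multiply the two inequalities and sum over the $s$-edges. Each $a$-edge occurs a bounded number of times, so by~\eqref{eq:dirichlet},
$$T_s-I\preceq C\,T_s(T_a-I)T_s$$
for some constant $C$. The same holds for any two neighbours in the Coxeter graph, and this graph is connected. Hence, for every $s\in S$, we have $T_s-I\preceq C\,Q_1(T_a-I)Q_2$, where $Q_1$ and $Q_2$ are products of operators $T_t$.

Now take $t=1$ in~\eqref{eq:duhamel}, and expand both exponentials as sums of such products. For $0<u<1$ every product has a positive coefficient, and every term of the expansion is $\succeq0$. Therefore $e^{G'}-e^G\succeq\eta G$ for $\eta$ small enough, that is, $e^{G'}-M\succeq0$. It follows that
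$$e^{nG'}-M^n=\sum_{j=0}^{n-1}e^{jG'}(e^{G'}-M)M^{n-1-j}\succeq0,$$
and we pair this with the Dirac mass at $e$.

\subsection{Raising a label}\label{sec:labels}
We now assume $r=r'$ and $m\ne m'$. We say that the ordered pair $(a,b)$ is \emph{raised} if $m_{ab}<m'_{ab}$. In this case, let $U_{ab}$ be the alternating word of $m_{ab}+1$ instructions $\up a,\up b$ which ends with $\up a$. The gain comes from the following observation: the walk on $W'$ can afford a downward instruction after $U_{ab}$.

\begin{lemma}\label{lem:pattern}
If $(a,b)$ is raised and $x\le\pi(y)$, then $x\,U_{ab}\le\pi(y\,U_{ab}\dn a)$.
\end{lemma}

\begin{proof}
Let $y_0$ be the bottom of $yW'_{ab}$, and let $U^-$ be $U_{ab}$ without its last letter. Since $m_{ab}+1\le m'_{ab}$, each instruction of $U_{ab}$ increases the length when we start from $y_0$. Hence
$$y\,U_{ab}\dn a\ge y_0U_{ab}\dn a=y_0U^-.$$
By Lemma~\ref{lem:pi}(1), $\pi(y_0U^-)=\pi(y_0)U^-$ is the top of the coset $\pi(y_0)W_{ab}$. This coset contains $\pi(y)$, because $y$ is obtained from $y_0$ by instructions $\up a$ and $\up b$. So its top is $\pi(y)U_{ab}$, which is at least $xU_{ab}$.
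\end{proof}

For $f\in\I$, $x\in W$ and $N\ge0$, we measure the total gain available near $x$ by
$$
D_Nf(x):=\sum_{(a,b)\text{ raised}}\ \sum_{|\omega_1|,|\omega_2|\le N}\Bigl(f(x\,\omega_1U_{ab}\,\omega_2)-f(x\,\omega_1U_{ab}\dn a\,\omega_2)\Bigr),
$$
where $\omega_1$ and $\omega_2$ are words of instructions. All terms are nonnegative. The key point is that this gain dominates every increment of $f$ at $x$.

\begin{lemma}\label{lem:key}
There exist $N$ and $C$ such that $f(xs)-f(x)\le C\,D_Nf(x)$ for all $f\in\I$, $x\in W$ and $s\in S$.
\end{lemma}

\begin{proof}
Say that a family of pairs $(u,w)\in W^2$ is \emph{controlled} if there exist $N$ and $C$ such that $f(w)-f(u)\le C\,D_Nf(u)$ for all pairs of the family and all $f\in\I$. We have to show that the family of all edges is controlled.

Any step in the Cayley graph is realized by an instruction. Hence $D_Nf(x)\le D_{N+j}f(x_1)$ when $x$ and $x_1$ are at distance at most $j$, and we may move the base point by a bounded distance. Also, for any instruction $\iota$, the function $f_\iota:=f(\,\cdot\,\iota)$ belongs to $\I$ and satisfies $D_Nf_\iota\le D_{N+1}f$.

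{\bf Step 1}: \emph{If a family of pairs $(u,w)$ with $u\le w$ is controlled, so is the family of pairs $(ut,wt)$, $t\in S$.} Indeed, since $f(w)\ge f(u)$,
$$
f(wt)-f(ut)\le\sum_{\iota\in\{\up t,\dn t\}}\bigl(f_\iota(w)-f_\iota(u)\bigr)\le2C\,D_{N+1}f(u)\le2C\,D_{N+2}f(ut).
$$

{\bf Step 2}: \emph{If $(a,b)$ is raised, the $a$-edges are controlled.} Put $n:=m_{ab}$, which is finite, and let $w_0$ be the longest element of $W_{ab}$. Let $x_0$ range over the bottoms of the $W_{ab}$-cosets. The pairs $(x_0w_0a,x_0w_0)$ are controlled: take $\omega_1$ and $\omega_2$ empty. Since $(b,a)$ is raised too, so are the pairs $(x_0w_0b,x_0w_0)$.

Fix $t\in\{a,b\}$. For $0\le j\le n-1$, let $g_j$ be the alternating word of length $j$ in $a,b$ which does not begin with $t$. These are exactly the elements $g\in W_{ab}$ with $tg>g$. We have $tg_{n-1}=w_0$ and $g_{n-1}\in\{w_0a,w_0b\}$, so the pairs $(x_0g_{n-1},x_0tg_{n-1})$ are controlled. Moreover, $(g_{j-1},tg_{j-1})$ is obtained from $(g_j,tg_j)$ by multiplying on the right by the last letter of $g_j$. By Step~1 and downward induction, all the pairs $(x_0g_j,x_0tg_j)$ are controlled.

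Now $w_0$ is reached from $e$ by $n$ multiplications on the \emph{left}, each of which increases the length. Adding up the corresponding increments of $f$, we see that the pairs $(x_0,x_0w_0)$ are controlled. Every $a$-edge lies between the bottom and the top of its coset, at distance at most $n$ from the bottom. This proves the claim.

{\bf Step 3}: \emph{If the $a$-edges are controlled and $m_{as}\ge3$, the $s$-edges are controlled.} With the notation of Lemma~\ref{lem:straddle}, $f(xs)-f(x)\le f(ws)-f(us)$, and the pairs $(us,ws)$ are controlled by Step~1.

It remains to check that every connected component of the Coxeter graph of $m$ contains a member of a raised pair. If this graph is connected, it is because $m\ne m'$. Otherwise, each component is joined to another one by an edge of the graph of $m'$, that is, by a pair with $m_{ab}=2<m'_{ab}$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:speedup}]
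Let $y\in W'$, $x:=\pi(y)$ and $f\in\I$. Denote by $\PP(\omega)>0$ the probability that the word of instructions received during one unit of time is $\omega$. Then
$$
e^{G'}(f\circ\pi)(y)-e^Gf(x)=\sum_\omega\PP(\omega)\bigl(f(\pi(y\omega))-f(x\omega)\bigr),
$$
and each term is nonnegative by~\eqref{eq:coupling}. If $\omega=\omega_1U_{ab}\dn a\,\omega_2$, then \eqref{eq:coupling} and Lemma~\ref{lem:pattern} give the better bound $\pi(y\omega)\ge x\,\omega_1U_{ab}\,\omega_2$. Only finitely many triples $(\omega_1,(a,b),\omega_2)$ appear in $D_N$. So the sum is at least $\varepsilon D_Nf(x)$, for some $\varepsilon>0$ independent of $y$ and $f$.

By Lemma~\ref{lem:key}, $Gf(x)=\sum_sr_s(f(xs)-f(x))\le C\Lambda D_Nf(x)$. Thus, for $\eta$ small enough,
$$e^{G'}(f\circ\pi)\ge(Mf)\circ\pi\qquad\mbox{for all }f\in\I.$$
Since $Mf\in\I$, we get by induction $e^{nG'}(f\circ\pi)\ge(M^nf)\circ\pi$, and we evaluate at $e$.
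\end{proof}

\section{Random Fibonacci sequences: variations with $\lambda$}\label{sec:fibo}

For $p=1$, both exponents equal $\log\frac12(\lambda+\sqrt{\lambda^2+4})$, so we assume $p<1$.

\subsection{The integral formula}
We first recall what we need from~\cite{JRR}. Let $\lambda=\lambda_k$ and $u_j^{(k)}:=\sin(j\pi/k)/\sin(\pi/k)$. A sign $+$ followed by $j$ signs $-$ multiplies the row vector $(F_{n-1},F_n)$ by the \emph{block}
$$
B_j^{(k)}:=\begin{pmatrix}u_j^{(k)}&u_{j+1}^{(k)}\\u_{j+1}^{(k)}&u_{j+2}^{(k)}\end{pmatrix},
$$
which is nonnegative for $0\le j\le k-2$. Set $f_0(q):=\lambda+1/q$ and $f_{j+1}(q):=\lambda-1/f_j(q)$. If a vector has coordinates $(1/q,1)$ with $q>0$, its image by $B_j^{(k)}$ is
\begin{equation}\label{eq:block}
f_0(q)f_1(q)\cdots f_j(q)\ \bigl(1/f_j(q),\,1\bigr).
\end{equation}
We have $f_{k-2}(q)=1/(\lambda+q)$, and $f_j(q)>1/\lambda$ for $j\le k-3$.

For $0<\rho<1$, let $J$ be a random variable in $\{0,\dots,k-2\}$ with $\PP(J=j)$ proportional to $\rho^j$. The Markov chain $q\mapsto f_J(q)$ has a unique invariant law $\nu_{k,\rho}$ on $]0,\infty[$, for which $\log$ is integrable. Put
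$$\Gamma_k(\rho):=\int\log q\,d\nu_{k,\rho}(q).$$
Theorem~1.1 of~\cite{JRR} states that $\gamma_{p,\lambda_k}$ and $\widetilde\gamma_{p,\lambda_k}$ are positive and equal to $\Gamma_k(\rho)$. After substituting $p_R=1-\rho^{k-1}$ in that statement, $\rho$ is determined by
\begin{align}
\frac{1-p}p&=\frac1{1-\rho}-\frac1{1-\rho^{k-1}}=\frac{\rho+\dots+\rho^{k-2}}{1-\rho^{k-1}}&&\mbox{(linear case),}\label{eq:lin}\\
\frac{1-p}p&=\rho+\dots+\rho^{k-1}&&\mbox{(non-linear case).}\label{eq:nonlin}
\end{align}
By \cite[Theorem~8.1]{JRR}, $\widetilde\gamma_{p,\lambda_k}$ increases with $p$ on $]1/k,1[$. By~\eqref{eq:nonlin}, this means that $\Gamma_k$ is decreasing on $]0,1[$. Finally, for $\lambda\ge2$, the two exponents coincide and do not depend on the positive initial values \cite[Section~7]{JRR}.

\subsection{Coupling the blocks}
Let $J_1,J_2,\dots$ be independent copies of $J$, and let
$$\chi_k(\rho):=\lim\frac1n\EE\log\bigl\|B^{(k)}_{J_1}\cdots B^{(k)}_{J_n}\bigr\|$$
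be the growth rate per block. We write $g_j:=\int\log f_j\,d\nu_{k,\rho}$.

\begin{lemma}\label{lem:chi}
We have $\displaystyle\Gamma_k(\rho)=\frac{(1-\rho)(1-\rho^{k-1})}{1-\rho^k}\,\chi_k(\rho)$.
\end{lemma}

\begin{proof}
Write $\Gamma$ for $\Gamma_k(\rho)$. Invariance gives $\Gamma=\sum_j\PP(J=j)g_j$. The second column of $B^{(k)}_{k-2}$ is $(1,0)^\top$, so $f_0(q)\cdots f_{k-2}(q)=1/q$ by~\eqref{eq:block}, and $\sum_jg_j=-\Gamma$.

Apply the product of the blocks to $(1/q,1)$, where $q$ has law $\nu_{k,\rho}$. The blocks are nonnegative, so the norm of the image is comparable to the norm of the product, up to a factor $\max(q,1/q)$. By~\eqref{eq:block} and invariance, $\chi_k(\rho)=\sum_j\PP(J\ge j)g_j$. Since
$$\PP(J\ge j)=\frac{\PP(J=j)}{1-\rho}-\frac{\rho^{k-1}}{1-\rho^{k-1}},$$
we get $\chi_k(\rho)=\Gamma\bigl(\frac1{1-\rho}+\frac{\rho^{k-1}}{1-\rho^{k-1}}\bigr)$, which is the announced formula.
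\end{proof}

\begin{lemma}\label{lem:interlace}
For $0<\rho<1$ and $k\ge3$, we have $\Gamma_k(\rho)<\Gamma_{k+1}(\rho)$.
\end{lemma}

\begin{proof}
The factor in front of $\chi_k(\rho)$ in Lemma~\ref{lem:chi} is strictly increasing in $k$, and $\Gamma_k(\rho)>0$. So it is enough to prove $\chi_k(\rho)\le\chi_{k+1}(\rho)$.

Let $J'$ be the analogue of $J$ for $k+1$. Then $J$ has the law of $J'$ conditioned on $J'\le k-2$, and $J+1$ has the law of $J'$ conditioned on $J'\ge1$. The quantile coupling therefore satisfies $J\le J'\le J+1$.

The function $\sin(j\vartheta)/\sin\vartheta$ is non-increasing on $]0,\pi/j]$. So, for $0\le j\le k$,
$$
u_j^{(k)}\le u_j^{(k+1)}\qquad\mbox{and}\qquad u_j^{(k)}=u_{k-j}^{(k)}\le u_{k-j}^{(k+1)}=u_{j+1}^{(k+1)}.
$$
Hence $0\le B^{(k)}_J\le B^{(k+1)}_{J'}$ entrywise, whether $J'=J$ or $J'=J+1$. The same inequality holds for the products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fibo}]
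In both \eqref{eq:lin} and \eqref{eq:nonlin}, the right-hand side increases with $\rho$, and increases with $k$ to the limit $\rho/(1-\rho)$. In both cases the solution $\rho_k$ therefore satisfies $1-p<\rho_{k+1}<\rho_k$. By Lemma~\ref{lem:interlace},
$$\Gamma_k(\rho_k)<\Gamma_{k+1}(\rho_k)\le\Gamma_{k+1}(\rho_{k+1}).$$
This is the monotonicity in $k$.

For $\lambda=2$, the blocks are given by the same formula with $u_j^{(\infty)}:=j$. The sequence of signs splits into i.i.d.\ blocks, whose index $J_\infty$ is geometric with ratio $1-p$, and whose mean length is $1/p$. Thus $\gamma_{p,2}=p\chi_\infty$, where $\chi_\infty$ is the growth rate per block. For $\rho=1-p$ we can couple $J\le J_\infty$. Since $u_j^{(k)}\le j$, we get $\chi_k(1-p)\le\chi_\infty$. By Lemma~\ref{lem:chi},
$$\Gamma_k(\rho_k)\le\Gamma_k(1-p)<p\,\chi_k(1-p)\le\gamma_{p,2}.$$

The range $\lambda\ge2$ is elementary. Take $F_1=1$ and $F_2=\lambda$. Then $F_{n+1}$ is the characteristic polynomial, evaluated at $\lambda$, of an $n\times n$ tridiagonal matrix with zero diagonal and off-diagonal entries $\pm1$. Its roots $z$ satisfy $|z|\le2$, so $\mathrm{Re}\,\frac1{\lambda-z}\ge\frac1{\lambda+2}$ for $\lambda>2$. Hence $F_{n+1}/(\lambda+2)^n$ is non-decreasing on $[2,\infty[$, and so is $\gamma_{p,\lambda}-\log(\lambda+2)$.
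\end{proof}

\section{Decay in Embree and Trefethen's recurrence}\label{sec:ET}

If $x_{n+1}=x_n\pm\beta x_{n-1}$ and $\lambda=\beta^{-1/2}$, then $(\lambda^nx_n)$ is a linear random Fibonacci sequence. With fair signs, the exponent of $(x_n)$ is therefore $\delta:=\gamma_{1/2,\lambda}-\log\lambda$.

\begin{proof}[Proof of Theorem~\ref{th:ET}]
Let $k\ge4$ and $\lambda=\lambda_k$. For $p=1/2$, equation~\eqref{eq:lin} becomes $\rho+\dots+\rho^{k-1}=1$. It follows that
$$\PP(J=j)=\rho^{j+1},\qquad\rho^{-1}+\rho^{k-1}=2,\qquad\tfrac12<\rho<\tfrac59,$$
the last bound because $\frac59+(\frac59)^2+(\frac59)^3>1$.

Let $q$ have law $\nu_{k,\rho}$ and be independent of $J$. Then $x:=f_J(q)$ has the same law. We have $\lambda-1/x=f_{J+1}(q)$ if $J\le k-3$, and $\lambda-1/x=-q$ if $J=k-2$. Writing $\Gamma=\Gamma_k(\rho)$, we obtain
$$
\EE\log\bigl|\lambda^2-x^{-2}\bigr|=g_0+\sum_{j=0}^{k-3}\rho^{j+1}g_{j+1}+\rho^{k-1}\Gamma=(\rho^{-1}+\rho^{k-1})\Gamma=2\Gamma .
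$$
In other words, $2\delta=\EE\log Z$, where $Z:=|1-(\lambda x)^{-2}|$. Put $y:=q/\lambda$, so that $\EE\log y=\delta$. We distinguish three cases.
\begin{itemize}
\item If $J\le k-4$, then $\lambda x>1$ and $Z\le1$.
\item If $J=k-3$, then $1/x=\lambda-1/(\lambda+q)$. Thus $Z=\xi(2-\xi)$ with $\xi=\frac1{\lambda^2(1+y)}$. Since $\lambda^2\ge2$, we get $Z\le\frac{3+4y}{4(1+y)^2}<1$.
\item If $J=k-2$, then $1/x=\lambda+q$ and $Z=y(2+y)$.
\end{itemize}
Using $1/\rho>9/5$, we deduce that
$$
(2-\rho^{k-1})\,\delta\le\rho^{k-1}\,\EE\,\psi(y),\qquad\mbox{where }\psi(y):=\log(2+y)+\frac95\log\frac{3+4y}{4(1+y)^2}.
$$
The function $\psi$ is decreasing on $[0,\infty[$, because
$$\psi'(y)=\frac1{2+y}-\frac95\cdot\frac{2+4y}{(3+4y)(1+y)}\le\frac1{2+y}-\frac6{5(1+y)}<0.$$
Moreover, $\PP(y\ge1)=\PP(x\ge\lambda)\ge\PP(J=0)=\rho>1/2$. Hence
$$
2\,\EE\,\psi(y)\le\psi(0)+\psi(1)=\log6+\frac95\log\frac{21}{64}<\frac15\log\frac{6^5}{3^9}<0,
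$$
and $\delta<0$.
\end{proof}

\end{document}
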